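\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Problem}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dual}{dual}
\DeclareMathOperator{\congn}{cong}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\gain}{gain}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ohat}{\hat{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Parallel $(1+\epsilon)$-Approximate\\ Multi-Commodity Mincost Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Jiang, Long, Saranurak and Wang proved that a $(1+\eps)$-approximate $k$-commodity mincost flow can be computed in $\Ohat(mk)$ work and $\Ohat(1)$ depth in any undirected $m$-edge graph with capacities and costs on edges and vertices. We give a short, self-contained proof of this theorem, for both the concurrent and the non-concurrent problem. The overhead in work and depth is $2^{O(\log^{3/4}m)}\poly(1/\eps)$.

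The original proof builds flow shortcuts that preserve lengths up to $1+\eps$, on top of a fast length-constrained vertex expander decomposition. We show that this accuracy is unnecessary: a primal-dual solver that loses a subpolynomial factor in \emph{both} cost and congestion can be boosted to $1+\eps$. We obtain such a solver from a cut-matching game whose cut player thresholds Cauchy projections. A single multiplicative-weights lemma performs the boosting, routes flow at each length scale, and implements the matching player.
\end{abstract}

\section{Introduction}

Mincost flow generalizes both shortest paths and maximum flow, and sequentially it can be solved in almost-linear time \cite{CKLPGS22}. Parallel algorithms with almost-linear work and subpolynomial depth\footnote{We write $\Ohat(\cdot)$ to hide factors of $m^{o(1)}$.} were first found for the approximate undirected versions of two special cases: shortest paths \cite{Coh00,Li20,ASZ20,RGHZL22} and edge-capacitated maximum flow \cite{AKLPWWZ24}. Haeupler, Jiang, Long, Saranurak and Wang \cite{HJLSW25} then obtained such bounds in the presence of costs, vertex capacities and many commodities at once. More recently, Kyng and Sulser \cite{KS26} reached polylogarithmic depth for one commodity on expanders with unit capacities and lengths. We know of no second proof of the general theorem.

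The proof in \cite{HJLSW25} is long, mainly for two reasons.
\begin{enumerate}
\item It computes the flow in a shortcut graph, so the shortcut has to preserve lengths up to $1+\eps$. This takes a two-dimensional recursion that combines Cohen's hopsets with an expander hierarchy.
\item The hierarchy needs a fast length-constrained vertex expander decomposition. This rests on a substantial theory of sparse moving cuts, constant-hop routers and length-constrained flows \cite{HRG22,HHS23,HHT24,HHG25,HLSW25}.
\end{enumerate}
\begin{center}
\emph{Can the theorem be proved without accurate shortcuts and without this theory?}
\end{center}

\subsection{Our Results}

We show that it can. The input is an undirected graph $G$ with $m$ edges and no isolated vertices, a capacity and a cost for every edge and vertex, a budget $B$, and $k$ pairs $(s_i,t_i)$ of distinct vertices with demands $D_i$. As in \cite{HJLSW25}, all numbers are polynomially bounded non-negative integers. A $k$-commodity flow is \emph{feasible} if it respects every capacity and costs at most $B$. The \emph{concurrent} problem maximizes $\lambda$ such that a feasible flow sends $\lambda D_i$ units from $s_i$ to $t_i$ for all $i$. The \emph{non-concurrent} problem maximizes the total amount sent between the pairs.

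\begin{theorem}\label{thm:main}
For $1/m\le\eps<1$, both problems have randomized parallel algorithms that, with high probability, output the edge representation of a feasible $(1+\eps)$-approximate flow. The work is $mk\cdot2^{O(\log^{3/4}m)}\poly(1/\eps)$ and the depth is $2^{O(\log^{3/4}m)}\poly(1/\eps)$.
\end{theorem}

For $\eps\ge1/\mathrm{polylog}(m)$ this is Theorem 1.2 of \cite{HJLSW25}, and the case $k=1$ is their Theorem 1.1. The parameters chosen there give an overhead of $m^{O(1/\log\log\log m)}$, so the bounds also improve. Our proof assumes only the textbook facts in Section~\ref{sec:tools}. It uses no neighborhood covers, routers, unions of sparse cuts, blocking flows or flow rounding. It does not recover the shortcuts and decompositions of \cite{HJLSW25}, which are of interest in their own right.

\subsection{Our Techniques}

\paragraph{Boosting a Crude Cost Guarantee.}
In uncapacitated transshipment, a crude \emph{dual} solution can be boosted to accuracy $1+\eps$ \cite{She17a,BFKL21}. Zuzic \cite{Zuz23} derived this from multiplicative weights. We extend his argument to capacities and many commodities, which removes the first obstacle above. Our learner keeps a distribution over commodities on each edge, as in \cite{She17b}. The closest capacitated result we know reduces exact directed mincost flow to a primal-dual oracle \cite{HJS26}. That oracle may be crude in congestion but must be $(1+o(1))$-accurate in cost.

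\paragraph{A Cut Player from Cauchy Sketches.}
We replace the expander decomposition by one direct cut-matching game \cite{KRV09}. As in \cite{RST14}, the matchings may be partial. Progress is measured by the entropy potential of \cite{KKOV07}, which was brought to the length-constrained setting in \cite{HHG25}. The cut player combines Indyk's $\ell_1$ sketch \cite{Ind06} with the concatenation trick of locality-sensitive hashing \cite{IM98}. Since entropy and $\ell_1$ distance are meaningful at every cluster size, no clusters have to be computed. This removes the second obstacle.

\paragraph{What Is Kept from Earlier Proofs.}
Fractional cuts that separate short paths come from \cite{HRG22}. The hierarchy of such cuts, and the argument that jumps from the beginning of a path to its end, come from \cite{HLSW25,HJLSW25}. We run that argument on potentials instead of flows. Working through length scales one at a time goes back to \cite{Coh00}, and potentials are also repaired scale by scale in \cite{RHMGZ23}. The outermost loop is standard flow boosting \cite{PST95,GK07,BGS21,HHLRS24}, and the final repair along a tree follows \cite{She13}.

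\subsection{Organization}

Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:learner} gives the learner, Section~\ref{sec:game} the game, and Section~\ref{sec:crude} the crude solver. Section~\ref{sec:boost} proves Theorem~\ref{thm:main}.

\section{Overview}\label{sec:overview}

By flow boosting, it is enough to find, for given lengths, a flow of congestion $\Ohat(1)$ whose total length is within $1+\eps$ of the optimum.

\paragraph{From Crude to Accurate.}
Suppose a solver returns a flow of congestion $\alpha$ together with a potential, such that the length of the flow is at most $\alpha$ times the dual value of the potential. We let an online learner propose flows, and ask the solver to route whatever each proposal leaves unrouted. The potential, multiplied by $\alpha$, shows the learner how to gain the full price of this correction. Since the learner has small regret, proposal plus correction is nearly optimal on average. Capacities allow the potential to be steep on some edges. The learner flattens it there, and the dual objective pays for the error.

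\paragraph{The Crude Solver.}
Let $L\approx2^{\log^{3/4}m}$ and $\sigma\approx2^{\sqrt{\log m}}$. If all lengths are at least $\Lambda/L$ and unrouted demand costs $\Lambda$ per unit, the learner alone solves the problem in $\poly(L)$ rounds. The remaining demand can then afford an additive error of $\Lambda$ per unit. So we round all lengths up to $\Lambda$ and recurse.

Rounding may stretch a path by a factor $L$. We add \emph{chords}, each standing for a short path, so that the loss is only $\sigma^{O(1)}$. There are $O(\log^{1/4}m)$ scales. Their losses multiply to $L^{O(1)}$, while their depths merely add.

\paragraph{The Chords.}
We place tokens on the graph and repeatedly match them along short paths. The matchings define a random walk, and two tokens whose walks overlap are well connected by chords. When no large matching makes progress, a small fractional cut separates all nearby tokens that do not overlap. We put new tokens on this cut and repeat. The cut shrinks by a factor $\sigma$ each time, so $O(\sqrt{\log m})$ repetitions suffice.

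\section{Preliminaries}\label{sec:prelim}

We assume that $m$ exceeds a large constant, padding the graph if necessary. Logarithms are in base two, $x_+=\max(x,0)$, and $\avg_t$ is the average over rounds $t$. Set
\[
q=\lceil\sqrt{\log m}\rceil,\qquad\sigma=2^q,\qquad L=2^{\lceil\log^{3/4}m\rceil}.
\]
Randomized statements hold with probability $1-m^{-C}$ for any desired constant $C$. Subroutines are called $m^{O(1)}$ times, so a union bound covers all calls. We work on a PRAM and count one operation on real numbers, including an exponential or a random sample, as one step.

\subsection{Networks, Flows and Potentials}

Hypergraphs let us treat vertices and edges alike.

\paragraph{Networks.}
A \emph{network} $H=(V,E,u,\ell)$ has \emph{nodes} $V$ and \emph{links} $E$. A link $e$ is a nonempty set of nodes with capacity $u_e>0$ and length $\ell_e>0$. Parallel links are allowed, and nodes have no capacities. The size is $|H|=|V|+\sum_e|e|$. All our networks have at least $m$ nodes and are \emph{bounded}: their size, capacities and lengths are at most $m^{O(1)}$. An algorithm on $H$ is \emph{fast} if it has depth $L^{O(1)}$ and work $L^{O(1)}k|H|$.

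A \emph{path} $P$ is a sequence $v_0,e_1,v_1,\dots,e_p,v_p$ with $p\ge0$, distinct links, and $v_{j-1},v_j\in e_j$. For $w\in\R^E$ let $w(P)=\sum_jw_{e_j}$.

\paragraph{Flows.}
A \emph{flow} $f$ has, for each link $e$ and commodity $i$, a vector $f_{e,i}\in\R^e$ with sum zero. The entry $f_{e,i}(v)$ is the amount that $v$ sends into $e$. Thus each commodity is an ordinary flow in the node--link incidence graph. The \emph{load}, \emph{congestion} and \emph{total length} are
\[
|f|_e=\tfrac12\sum_i\|f_{e,i}\|_1,\qquad\congn(f)=\max_e|f|_e/u_e,\qquad\ell(f)=\sum_e\ell_e|f|_e.
\]
All three are seminorms. A \emph{demand} is an element of $\R^{k\times V}$, and $f$ routes the demand $\partial f$ given by $(\partial f)_i(v)=\sum_{e\ni v}f_{e,i}(v)$. Norms of such arrays are taken entrywise.

\paragraph{Potentials.}
For a \emph{potential} $\psi\in\R^{k\times V}$ and a demand $r$, define the \emph{oscillation}, \emph{excess} and \emph{dual value}
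\[
\osc_e\psi=\max_i\max_{v,v'\in e}\bigl(\psi_i(v)-\psi_i(v')\bigr),\qquad
\ex(\psi)=\sum_eu_e(\osc_e\psi-\ell_e)_+,\qquad
\dual_r(\psi)=\ip{\psi,r}-\ex(\psi).
\]
Weak duality says that every flow $f$ of congestion at most $1$ satisfies
\begin{equation}\label{eq:weak}
\ip{\psi,\partial f}\le\sum_e|f|_e\osc_e\psi\le\ell(f)+\ex(\psi).
\end{equation}

\subsection{Standard Tools}\label{sec:tools}

We use Chernoff bounds. We also use that sorting, prefix sums, spanning forests and subtree sums take nearly linear work and polylogarithmic depth \cite{JaJ92}. The remaining tools are the following.

\begin{fact}[Hedge; see \cite{AHK12}]\label{fact:hedge}
Let $0<\eta\le W$ and $T\ge C(W/\eta)^2\log(2N)$, for an absolute constant $C$. Exponential weights choose a distribution $y_t$ on $[N]$ before seeing $v_t\in[-W,W]^N$, for $t=1,\dots,T$, so that $\max_j\avg_tv_t(j)\le\avg_t\ip{y_t,v_t}+\eta$.
\end{fact}

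\begin{fact}[Pinsker's inequality]\label{fact:pinsker}
Replacing each of two distributions $\mu,\mu'$ by $(\mu+\mu')/2$ raises the sum of their entropies, in nats, by at least $\|\mu-\mu'\|_1^2/4$.
\end{fact}

\begin{fact}[Cauchy stability]\label{fact:cauchy}
If $Y$ has independent standard Cauchy entries, then $\ip{p,Y}$ is symmetric and $\Pr[\ip{p,Y}\ge x]=\frac1\pi\arctan(\|p\|_1/x)$ for $x>0$. In particular, $\Pr[|\ip{p,Y}|\ge1]\le\|p\|_1$.
\end{fact}

\section{Learning Flows from Potentials}\label{sec:learner}

This section proves the optimization lemma on which the rest of the paper relies.

\begin{lemma}\label{lem:learner}
Let $\rho\ge1$, $0<\eps\le1/2$ and $T\ge C\rho^2\eps^{-2}\log m$, for a large constant $C$. There is a deterministic \emph{learner} that, in each of $T$ rounds, proposes a flow $f_t$ of congestion at most $1$ and is then shown an arbitrary potential $\psi_t$. With $\bar\psi=\avg_t\psi_t$, it guarantees
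\begin{equation}\label{eq:learner}
\avg_t\bigl[(1-\eps)\ell(f_t)-\ip{\psi_t,\partial f_t}-2\rho\ex(\psi_t/\rho)\bigr]\le1-\ex(\bar\psi).
\end{equation}
Each round takes $O(k|H|)$ work and $O(\log m)$ depth.
\end{lemma}

\begin{proof}
\textbf{The Algorithm.}
Let $\eta=\eps/(8\rho^2)$ and $\zeta=1/(3+k\sum_e|e|^2u_e\ell_e)$. Each link $e$ acts on its own. A \emph{move} is a triple $j=(i,v,v')$ with $v,v'\in e$. Put
\[
\Delta_t(j)=\psi_{t,i}(v)-\psi_{t,i}(v'),\qquad\xi_t=(\osc_e\psi_t-\rho\ell_e)_+,
\]
and let $\tau_t\le1$ be the largest number with $\tau_t\osc_e\psi_t\le\rho\ell_e$. Then $|\Delta_t(j)-\tau_t\Delta_t(j)|\le\xi_t$. Define
\[
\gain_t(j)=\frac{\tau_t\Delta_t(j)}{\ell_e}-1+\frac\eps2,\qquad
p_t(j)=\frac{\zeta}{Z_t}\exp\Bigl(\eta\sum_{t'<t}\gain_{t'}(j)\Bigr),
\]
where $Z_t$ is $1$ plus the sum of $\zeta\exp(\eta\sum_{t'<t}\gain_{t'}(j))$ over all moves. For every move, $f_t$ sends $u_ep_t(j)$ units of commodity $i$ from $v$ to $v'$ through $e$. Hence $|f_t|_e\le u_e\sum_jp_t(j)\le u_e$. For fixed $i$, the weight $p_t(j)$ is a function of $v$ times a function of $v'$. So the flow on $e$ is computed in $O(k|e|)$ work and logarithmic depth.

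\medskip\noindent\textbf{Correctness.}
Since $|\gain_t|\le2\rho$ and $\exp(x)\le1+x+x^2$ for $|x|\le1$,
\[
\ln\frac{Z_{t+1}}{Z_t}\le\sum_jp_t(j)\bigl(\exp(\eta\gain_t(j))-1\bigr)\le\eta\sum_jp_t(j)\Bigl(\frac{\tau_t\Delta_t(j)}{\ell_e}-(1-\eps)\Bigr).
\]
Write $\ip{\psi_t,f_t}_e$ for the contribution of $e$ to $\ip{\psi_t,\partial f_t}$. Summing over $t$ gives
\[
\frac{u_e\ell_e}{\eta T}\ln\frac{Z_{T+1}}{Z_1}\le\avg_t\bigl[\ip{\psi_t,f_t}_e+u_e\xi_t-(1-\eps)\ell_e|f_t|_e\bigr].
\]
The choice of $T$ ensures $1\le\ln(1/\zeta)\le\eta T\eps/2$. Bound $Z_{T+1}$ from below both by $1$ and by the term of the move that attains $\osc_e\bar\psi$. This gives
\[
\frac{u_e\ell_e}{\eta T}\ln Z_{T+1}\ge u_e(\osc_e\bar\psi-\ell_e)_+-u_e\avg_t\xi_t.
\]
Now sum over links. The terms $u_e\xi_t$ add up to $\rho\ex(\psi_t/\rho)$. The terms $u_e\ell_e\ln Z_1/(\eta T)\le\zeta k|e|^2u_e\ell_e$ add up to at most $1$. This proves \eqref{eq:learner}.
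\end{proof}

The learner alone solves any instance in which leaving demand unrouted is cheap.

\begin{corollary}\label{cor:local}
Suppose all lengths are at least $\Lambda/L$. Given a demand $r$, a fast algorithm finds a flow $f$ and a potential $\psi$ with $\congn(f)\le1$, $\|\psi\|_\infty\le\Lambda$ and
\[
\tfrac12\ell(f)+\Lambda\|r-\partial f\|_1\le\dual_r(\psi)+1.
\]
\end{corollary}

\begin{proof}
Run the learner with $\rho=2L$ and $\eps=1/2$, and show it $\psi_t=\Lambda\,\mathrm{sign}(r-\partial f_t)$. Then $\ex(\psi_t/\rho)=0$ and $\ip{\psi_t,r-\partial f_t}=\Lambda\|r-\partial f_t\|_1$. Add $\ip{\bar\psi,r}$ to both sides of \eqref{eq:learner}. By convexity, $f=\avg_tf_t$ and $\psi=\bar\psi$ are as required.
\end{proof}

\section{Mixing Along Short Paths}\label{sec:game}

In this section $\Lambda\ge1$ and all lengths in $H$ are at least $\Lambda/L$. We are given a set $X$ of at most $\sigma^{10}|H|$ \emph{tokens}, each located at a node. A path between two tokens means a path between their locations.
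\begin{itemize}
\item A \emph{short matching} is a set of disjoint pairs of tokens, each joined by a path of length at most $4\Lambda$, such that every link $e$ lies on $O(u_e\log m)$ of these paths.
\item A \emph{cut} is a pair $(w,z)\in\R_{\ge0}^E\times\R_{\ge0}^X$, and its \emph{size} is $\ip{u,w}+\|z\|_1$. It \emph{separates} $x$ and $y$ if $z_x+w(P)+z_y\ge1$ for every path $P$ between them with $\ell(P)\le\Lambda$.
\item Matchings $M_1,\dots,M_T$ give each token $x$ a distribution $\mu_x$ on $X$. Start with the point mass at $x$. For $t=1,\dots,T$ and each pair $\{x,y\}\in M_t$, replace both $\mu_x$ and $\mu_y$ by their mean. Tokens $x,y$ \emph{overlap} if $\|\min(\mu_x,\mu_y)\|_1\ge1/100$, where the minimum is entrywise.
\end{itemize}

\begin{theorem}\label{thm:game}
A fast randomized algorithm computes $T=\sigma^{O(1)}$ short matchings and a cut of size at most $\sigma^9|H|/7$, such that any two tokens overlap or are separated.
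\end{theorem}

\subsection{The Matching Player}

\begin{lemma}\label{lem:matching}
Given disjoint $S,S'\subseteq X$, a fast randomized algorithm returns either a short matching with at least $|H|$ pairs from $S\times S'$, or a cut of size $O(|H|\log m)$ that separates all pairs in $S\times S'$.
\end{lemma}

\begin{proof}
Scale the lengths so that $\Lambda=1$, and delete the links of capacity less than $1$. Make each token $x\in S\cup S'$ a new node, joined to its location by a \emph{pendant} link $e_x$ of capacity $1$ and length $1/4$. Apply Corollary~\ref{cor:local} to the single-commodity demand $r=\one_S-\one_{S'}$, obtaining $f$ and $\psi$. Let
\[
b=\partial f,\qquad\nu=\|r\|_1-\|r-b\|_1-\ell(f)/2.
\]
The guarantee of the corollary becomes
\begin{equation}\label{eq:saving}
\sum_{x\in S\cup S'}\bigl(1-r(x)\psi(x)\bigr)+\ex(\psi)\le\nu+1,
\end{equation}
and every term on the left is non-negative. Let $C$ be a large constant.

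\medskip\noindent\underline{Case 1: $\nu\le C|H|\log m$.}
Set $w_e=1$ on deleted links and $w_e=2(\osc_e\psi-\ell_e)_+$ on the other links of $H$. For $x\in S\cup S'$ set
\[
z_x=2\bigl(1-r(x)\psi(x)\bigr)+2(\osc_{e_x}\psi-1/4)_+,
\]
and let $z$ vanish elsewhere. By \eqref{eq:saving}, the size is at most $|E|+2(\nu+1)$.

Let $P$ be a path of length at most $1$ between $x\in S$ and $y\in S'$. If it has a deleted link, then $w(P)\ge1$. Otherwise, together with $e_x$ and $e_y$ it has length at most $3/2$. Summing oscillations along it gives $2\le3/2+(z_x+w(P)+z_y)/2$. So $x$ and $y$ are separated.

\medskip\noindent\underline{Case 2: $\nu>C|H|\log m$.}
View $f$ as a directed flow in the incidence graph, where node $v$ supplies $b(v)_+$ and absorbs $(-b(v))_+$. A \emph{walker} follows an outgoing arc, or is absorbed, with probability proportional to the corresponding amount.

First imagine starting walker mass $b(v)_+$ at every node $v$. The expected visit counts are the least non-negative solution of a linear system that the throughputs of $f$ also solve. So link $e$ gets at most $|f|_e$ visits, and $v$ absorbs at most $(-b(v))_+$. The whole mass $\|b\|_1/2$ is eventually absorbed, so the second bound is tight. The mass that starts in $S$ and is absorbed in $S'$ is therefore at least
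\[
\sum_{x\in S}b(x)_++\sum_{y\in S'}(-b(y))_+-\frac{\|b\|_1}2=\frac{\|r\|_1-\|r-b\|_1}2.
\]
The equality holds node by node, because the pendant links force $|b|\le1$ on $S\cup S'$. By Markov's inequality, mass at most $\ell(f)/4$ travels a length greater than $4$. Hence mass at least $\nu/2$ \emph{succeeds}, meaning that it goes from $S$ to $S'$ within length $4$.

The algorithm lets each $x\in S$ independently launch one walker with probability $b(x)_+$, and follows it for at most $4L$ links. All capacities are at least $1$. So by Chernoff bounds at least $\nu/4$ walkers succeed, and each link $e$ is used by $O(u_e\log m)$ walkers. In particular, $O(\log m)$ walkers end at any one token of $S'$. Keep one successful walker for each token reached, which leaves at least $|H|$ of them when $C$ is large. Shortcut the repeated links of each walk and drop its pendant links. The result is a short matching.
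\end{proof}

\subsection{The Cut Player}

A \emph{test} draws independent standard Cauchy vectors $Y^1,\dots,Y^q\in\R^X$ and outputs
\[
S=\{x:\ip{\mu_x,Y^j}\ge1\text{ for all }j\},\qquad S'=\{y:\ip{\mu_y,Y^j}\le-1\text{ for all }j\}.
\]
The distributions $\mu_x$ are never stored. All the numbers $\ip{\mu_x,Y^j}$ are obtained by averaging the entries of $Y^j$ along the matchings, in order.

\begin{lemma}\label{lem:test}
For any tokens $x,y$, the probability that $(x,y)\in S\times S'$ is at most $\|\mu_x-\mu_y\|_1^q$. If $x$ and $y$ do not overlap, it is at least $\sigma^{-7}$.
\end{lemma}

\begin{proof}
Consider one vector $Y$, and the event that $\ip{\mu_x,Y}\ge1$ and $\ip{\mu_y,Y}\le-1$. It implies $\ip{\mu_x-\mu_y,Y}\ge2$, so by Fact~\ref{fact:cauchy} its probability is at most $\|\mu_x-\mu_y\|_1$.

If $x,y$ do not overlap, write $\mu_x=\mu+p$ and $\mu_y=\mu+p'$ with $\mu=\min(\mu_x,\mu_y)$. Then $p$ and $p'$ have disjoint supports and norm above $0.99$. So $\ip{p,Y}\ge2$ and $\ip{p',Y}\le-2$ are independent events, each of probability at least $\frac1\pi\arctan(0.495)>1/7$. Also $\Pr[|\ip{\mu,Y}|\ge1]\le1/100$. Our event thus has probability at least $1/49-1/100>2^{-7}$. Raise both bounds to the power $q$.
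\end{proof}

\subsection{The Game: Proof of Theorem~\ref{thm:game}}

\paragraph{The Algorithm.}
In each round, draw $\sigma^8$ independent tests and apply Lemma~\ref{lem:matching} to each. If some call returns a matching, append one such matching and start a new round. Otherwise stop and output the sum of the $\sigma^8$ cuts.

\paragraph{Correctness.}
The output cut has size $O(\sigma^8|H|\log m)\le\sigma^9|H|/7$. In any round, a pair that does not overlap is missed by all tests with probability at most $(1-\sigma^{-7})^{\sigma^8}\le\exp(-\sigma)$, which is superpolynomially small. So when the game stops, every such pair is separated.

\paragraph{Work and Depth.}
It remains to bound the number of rounds. Let $\theta=\sigma^{-C}$ for a large constant $C$, so that $\theta^q\le m^{-C}$. By Lemma~\ref{lem:test}, with high probability every pair $(x,y)\in S\times S'$ in every test of the first $m$ rounds has $\|\mu_x-\mu_y\|_1\ge\theta$. By Fact~\ref{fact:pinsker}, each appended matching then raises the total entropy of the $\mu_x$ by at least $|H|\theta^2/4$. The total entropy never exceeds $|X|\ln|X|=O(\sigma^{10}|H|\log m)$. So the game stops within $\sigma^{O(1)}$ rounds, each of which is fast. Padding with empty matchings makes $T\ge1$ a fixed number. \qed

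\section{Crude Primal-Dual Flows via Coarsening}\label{sec:crude}

The following is the crude solver. It may leave demand unrouted, at a price $\Gamma$ per unit that can be polynomially large.

\begin{theorem}\label{thm:crude}
Let all lengths in $H$ be at least $1$, and let $1\le\Gamma\le m^{O(1)}$. For some $\alpha=L^{O(1)}$, a fast randomized algorithm takes any demand $r$ and returns a flow $g$ and a potential $\psi$ with $\congn(g)\le\alpha$, $\|\psi\|_\infty\le\Gamma$ and
\[
\ell(g)+\Gamma\|r-\partial g\|_1\le\alpha\bigl(\dual_r(\psi)+1\bigr).
\]
\end{theorem}

Its proof repeats the following step. Quantities computed in $H'$ carry a prime.

\begin{lemma}\label{lem:coarsen}
Let $1\le\Lambda\le\Gamma\le m^{O(1)}$, and let all lengths in $H$ be at least $\Lambda/L$. For some $\kappa=\sigma^{O(1)}$, a fast randomized algorithm computes a network $H'$ on the same nodes, with all lengths at least $\Lambda$, that has the following two fast mappings.
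\begin{itemize}
\item (Flow Mapping) Every flow $g'$ in $H'$ maps to a flow $g$ in $H$ with $\partial g=\partial g'$, $\ell(g)\le\ell'(g')$ and $\congn(g)\le\kappa\congn'(g')$.
\item (Potential Mapping) Every potential $\psi'$ with $\|\psi'\|_\infty\le\Gamma$ maps to a potential $\psi$ with
\[
\|\psi\|_\infty\le\Gamma,\qquad\|\kappa\psi-\psi'\|_\infty\le\kappa\Lambda,\qquad2\kappa\ex(\psi)\le\ex'(\psi')+1.
\]
\end{itemize}
Moreover, $|H'|\le\kappa|H|$, $\max u'\le\kappa\max(1,\max u)$ and $\max\ell'\le\max(4\Lambda,\max\ell)$.
\end{lemma}

\subsection{Construction and Flow Mapping}

Let $A_j=\max(1,\sum_eu_e)/\sigma^j$, and let $h$ be the least integer with $A_h\le1/(4\Gamma)$. Then $1\le h=O(\sqrt{\log m})$. We construct weights $a^j\in\R_{\ge0}^E$ with $\ip{u,a^j}\le A_j$, beginning with $a^0\equiv1$. Level $j=0,\dots,h-1$ has three steps.

\medskip\noindent\underline{Step 1 (tokens).}
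Let $\gamma_j=A_j/(\sigma^{10}|H|)$ and $\omega^j_e=\gamma_j/u_e$. Give each link $e$ a set $X^j_e$ of $\lfloor a^j_e/\omega^j_e\rfloor$ tokens of \emph{weight} $\omega^j_e$, located at some node of $e$. There are at most $\sigma^{10}|H|$ tokens.

\medskip\noindent\underline{Step 2 (game).}
Apply Theorem~\ref{thm:game} to these tokens, with capacities $u/\gamma_j\le m^{O(1)}$. It returns $T$ matchings and a cut $(w,z)$. For each matched pair, create a level-$j$ \emph{chord}, which is a new link consisting of the locations of the two tokens.

\medskip\noindent\underline{Step 3 (next weights).}
Set
\begin{equation}\label{eq:next}
a^{j+1}_e=6w_e+6\omega^j_e\Bigl(1+\sum_{x\in X^j_e}z_x\Bigr).
\end{equation}
Then $\ip{u,a^{j+1}}\le6\gamma_j(\sigma^9|H|/7+|E|)\le A_{j+1}$.

\medskip
Let $K_j=1000(2^j-1)$ and $K=K_h=\sigma^{O(1)}$. The network $H'$ contains each link $e$ of $H$, with length $\max(\ell_e,\Lambda)$ and capacity $2Ku_e$. It also contains each level-$j$ chord, with length $4\Lambda$ and capacity $2K\gamma_j$.

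To map a flow back to $H$, replace each chord by the path of its matched pair. That path has length at most $4\Lambda$ and at most $4L$ links. The chords of one matching whose paths use $e$ have total capacity $O(Ku_e\log m)$, and there are $hT$ matchings. So the flow mapping and the last line of the lemma hold for any large enough $\kappa=\sigma^{O(1)}$. We also take $\kappa\ge KT+1$.

\subsection{Potential Mapping}

Fix $\psi'$, and put $\xi_e=(\osc_e\psi'-\ell'_e)_+$ for every link $e$ of $H'$. We first bound how much $\psi'$ can change along a short path of $H$, and then smooth it. Fix a commodity $i$ and write $\phi=\psi'_i$. For a token $x$, let $\phi(x)$ be the value at its location.

\paragraph{Overlapping Tokens Have Close Potentials.}
At each level, define numbers $\pi_x$ alongside the distributions $\mu_x$. Start with $\pi_x=0$. When $x$ and $y$ are matched by a chord $e$, replace both $\pi_x$ and $\pi_y$ by $(\pi_x+\pi_y+\xi_e)/2$. In the end, $\sum_x\pi_x$ equals the sum of $\xi_e$ over the chords of that level.

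The two tokens of a chord $e$ satisfy $|\phi(x)-\phi(y)|\le4\Lambda+\xi_e$. Induction over the matchings therefore gives
\[
\sum_{x'}\mu_x(x')\,|\phi(x)-\phi(x')|\le4T\Lambda+\pi_x.
\]
Now weight the triangle inequality $|\phi(x)-\phi(y)|\le|\phi(x)-\phi(x')|+|\phi(y)-\phi(x')|$ by $\min(\mu_x(x'),\mu_y(x'))$ and sum over $x'$. For overlapping tokens $x,y$ this yields
\begin{equation}\label{eq:overlap}
|\phi(x)-\phi(y)|\le100\,(8T\Lambda+\pi_x+\pi_y).
\end{equation}

\paragraph{Short Paths.}
For each link $e$ of $H$, let $W_e=\xi_e+\sum_{j<h}\omega^j_e\sum_{x\in X^j_e}\pi_x$. This does not depend on $i$, and by the choice of capacities $\ip{u,W}=\ex'(\psi')/(2K)$.

\begin{claim}\label{claim:path}
Let $0\le j\le h$. If $P$ is a path in $H$ from $v$ to $v'$ with $\ell(P)\le\Lambda$ and $a^j(P)<1$, then $|\phi(v)-\phi(v')|\le K_j(T\Lambda+W(P))$.
\end{claim}

\begin{proof}
We use induction on $j$. If $a^0(P)<1$, then $P$ has no links. Now suppose $a^{j+1}(P)<1$. We may assume $a^j(P)\ge1$, since otherwise the induction hypothesis applies directly. Let $P_1$ and $P_2$ be the shortest prefix and the shortest suffix of $P$ with $a^j$-weight at least $1$.

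Call a level-$j$ token $x$ \emph{good} if $z_x\le1/3$. The good tokens of the links of $P_1$ have total weight at least
\[
a^j(P_1)-\sum_{e\in P_1}\omega^j_e\Bigl(1+3\sum_{x\in X^j_e}z_x\Bigr)\ge1-\frac{a^{j+1}(P)}2\ge\frac12,
\]
by \eqref{eq:next}. By averaging, some link $e\in P_1$ has a good token $x$ with $\pi_x\le2W(P)$. Likewise some link $e'\in P_2$ has a good token $y$ with $\pi_y\le2W(P)$.

Whichever of $e,e'$ comes first, $x$ and $y$ are joined by a path that uses only links of $P$. Since $z_x+w(P)+z_y\le2/3+1/6<1$, they are not separated. So they overlap, and \eqref{eq:overlap} gives $|\phi(x)-\phi(y)|\le800T\Lambda+400W(P)$.

The part of $P$ before $e$ and the part after $e'$ have $a^j$-weight less than $1$, so the induction hypothesis applies to both. Moving within $e$ to the location of $x$ changes $\phi$ by at most $\Lambda+\xi_e\le\Lambda+W(P)$, and the same bound holds for $e'$ and $y$. In total, $|\phi(v)-\phi(v')|\le(2K_j+1000)(T\Lambda+W(P))$, and $2K_j+1000=K_{j+1}$.
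\end{proof}

Let $\tilde w=KW+2\Gamma a^h$. Then $\tilde w_e\ge\xi_e$ and $2\ip{u,\tilde w}\le\ex'(\psi')+1$. Every path $P$ from $v$ to $v'$ with $\ell(P)\le\Lambda$ satisfies
\begin{equation}\label{eq:short}
|\phi(v)-\phi(v')|\le KT\Lambda+\tilde w(P).
\end{equation}
Indeed, this follows from the claim if $a^h(P)<1$, and from $|\phi|\le\Gamma$ otherwise.

\paragraph{Smoothing.}
Let $\hat\ell=\kappa\ell+\tilde w$, and define $\psi$ by
\[
\kappa\psi_i(v)=\min\{\phi(v')+\hat\ell(P):\ v'\in V,\ P\text{ a path in }H\text{ from }v\text{ to }v'\}.
\]
The triangle inequality gives $\osc_e(\kappa\psi)\le\hat\ell_e$. Hence $2\kappa\ex(\psi)\le2\ip{u,\tilde w}\le\ex'(\psi')+1$. Also $-\Gamma\le\kappa\psi_i(v)\le\phi(v)$, so $\|\psi\|_\infty\le\Gamma$.

Take a minimizing path $P$ with the fewest links. We claim that $\ell(P)\le\Lambda$. If not, let $Q$ be its shortest suffix of length greater than $\Lambda$, with first node $v''$ and first link $e$. Applying \eqref{eq:short} to the rest of $Q$ gives
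\[
\phi(v'')-\phi(v')\le\max(\ell_e,\Lambda)+KT\Lambda+\tilde w(Q)\le\hat\ell(Q).
\]
So stopping at $v''$ is no worse, a contradiction.

Since $\ell(P)\le\Lambda$, inequality \eqref{eq:short} gives $\kappa\psi_i(v)\ge\phi(v)-\kappa\Lambda$. Moreover, $P$ has at most $L$ links, so $L$ rounds of Bellman--Ford compute $\psi_i$ exactly. All commodities are handled in parallel. This completes the proof of Lemma~\ref{lem:coarsen}. \qed

\subsection{Bootstrapping: Proof of Theorem~\ref{thm:crude}}

\paragraph{The Algorithm.}
At recursion depth $j\ge0$, all lengths are at least $L^j$. Let $\Lambda=\min(L^{j+1},\Gamma)$.
\begin{enumerate}
\item Apply Corollary~\ref{cor:local} to get $f$ and $\psi^0$. If $\Lambda=\Gamma$, return them.
\item Compute $H'$ by Lemma~\ref{lem:coarsen}. Recurse on $H'$ and $r'=r-\partial f$ to get $g'$ and $\psi'$.
\item Map these back to $g$ and $\psi$. Return $f+g$, and whichever of $\psi^0,\psi$ has the larger dual value.
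\end{enumerate}

\paragraph{Correctness.}
A call that returns in step 1 achieves $\alpha=2$. Otherwise, suppose the recursive call achieves $\alpha'$. Let $D=1+\max(\dual_r(\psi^0),\dual_r(\psi))$, so that $\ell(f)+\Lambda\|r'\|_1\le2D$. The potential mapping, followed by \eqref{eq:weak} for the flow $-f$, gives
\begin{align*}
\dual'_{r'}(\psi')+1&\le\kappa\ip{\psi,r'}+\kappa\Lambda\|r'\|_1-2\kappa\ex(\psi)+2\\
&\le\kappa\bigl(\dual_r(\psi)+\ell(f)+\Lambda\|r'\|_1\bigr)+2\ \le\ 3\kappa D.
\end{align*}
Since $r-\partial(f+g)=r'-\partial g'$, we obtain
\[
\ell(f+g)+\Gamma\|r-\partial(f+g)\|_1\le2D+3\kappa\alpha'D,\qquad\congn(f+g)\le1+\kappa\alpha'.
\]
So this call achieves $4\kappa\alpha'$. The recursion has depth $J=O(\log^{1/4}m)$, and hence $\alpha=2(4\kappa)^J=L^{O(1)}$.

\paragraph{Work and Depth.}
Over the whole recursion, sizes and capacities grow by at most $\kappa^J=L^{O(1)}\le m$, and no new length exceeds $4\Gamma$. So all networks are bounded with a common exponent, and one value of $\kappa$ serves every depth. Each call is fast apart from its single recursive call. Therefore the whole algorithm is fast. \qed

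\section{Approximate Mincost Flows via Boosting}\label{sec:boost}

We boost the length first and the congestion second. Assume $\Omega(1/m)\le\eps\le1/4$. For $\beta\in\R_{\ge0}^k$, let $d(\beta)$ be the demand whose $i$-th row is $\beta_i(\one_{s_i}-\one_{t_i})$. A \emph{target} is a set $\mathcal D$ of demands with a tolerance $m^{-O(1)}\le\delta\le m^{O(1)}$, of one of two kinds:
\begin{itemize}
\item[(C)] $\mathcal D$ consists of a single demand;
\item[(N)] $\mathcal D=\{d(\beta):\sum_i\beta_i=F\}$ for a given $F$, and $\delta=\eps F$.
\end{itemize}
The algorithms in the next two lemmas have depth $(L/\eps)^{O(1)}$ and work $(L/\eps)^{O(1)}k|H|$. These bounds hold whether or not the flow $f^*$ exists.

\subsection{Boosting the Length}

\begin{lemma}\label{lem:length}
Let all lengths be at least $1$, let $(\mathcal D,\delta)$ be a target, and let $\max(m/\eps,\delta)\le\Phi\le m^{O(1)}$. Suppose some flow $f^*$ has $\partial f^*\in\mathcal D$, $\congn(f^*)\le1$ and $\ell(f^*)\le\Phi$. Then we can compute $d\in\mathcal D$ and a flow $f$ with
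\[
\congn(f)\le3\alpha,\qquad\ell(f)\le(1+4\eps)\Phi,\qquad\|d-\partial f\|_1\le2\delta.
\]
\end{lemma}

\begin{proof}
\textbf{The Algorithm.}
Let $\Gamma=\Phi/\delta$, and run the learner with $\rho=\alpha$. In round $t$ we choose $d_t\in\mathcal D$ as described below, and the learner proposes $f_t$. Apply Theorem~\ref{thm:crude} to $d_t-\partial f_t$, with all capacities doubled. Let $g_t$ and $\chi_t$ be the output, and show the learner $\psi_t=\alpha\chi_t$. At the end, return $f=\avg_t(f_t+g_t)$ and $d=\avg_td_t$.

We choose the $d_t$ so that
\begin{equation}\label{eq:demand}
\avg_t\ip{\psi_t,d_t}\le\ip{\bar\psi,\partial f^*}+\eps\Phi.
\end{equation}
For kind (C) there is no choice, and \eqref{eq:demand} is trivial. For kind (N), run Hedge on the $k$ extreme points $d'$ of $\mathcal D$ with gains $-\ip{\psi_t,d'}$, and let $d_t$ be the mean of its distribution. The gains are at most $2\alpha\Gamma F=2\alpha\Phi/\eps$ in absolute value. So $O(\alpha^2\eps^{-4}\log m)$ rounds suffice for both Hedge and the learner.

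\medskip\noindent\textbf{Correctness.}
The congestion of $f$ is at most $1+2\alpha$. Doubling capacities doubles the excess, so Theorem~\ref{thm:crude} gives
\[
\ell(g_t)+\Gamma\|d_t-\partial f_t-\partial g_t\|_1\le\ip{\psi_t,d_t}-\ip{\psi_t,\partial f_t}-2\alpha\ex(\psi_t/\alpha)+\alpha.
\]
Add $(1-\eps)\ell(f_t)$ to both sides and average over $t$. By convexity, \eqref{eq:learner} and \eqref{eq:demand},
\[
(1-\eps)\ell(f)+\Gamma\|d-\partial f\|_1\le\ip{\bar\psi,\partial f^*}-\ex(\bar\psi)+\eps\Phi+\alpha+1\le(1+2\eps)\Phi.
\]
The last step uses \eqref{eq:weak} and $\alpha+1\le m\le\eps\Phi$. Both remaining bounds follow.
\end{proof}

\subsection{Boosting the Congestion}

Now the links have capacities $u_e\ge1$ and costs $c_e\ge0$ in place of lengths, and the budget is $B\ge1$. All of these are polynomially bounded. Let $c(f)=\sum_ec_e|f|_e$. A flow is feasible if $\congn(f)\le1$ and $c(f)\le B$.

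\begin{lemma}\label{lem:congestion}
Let $(\mathcal D,\delta)$ be a target, and suppose some feasible flow $f^*$ has $\partial f^*\in\mathcal D$. Then we can compute $d\in\mathcal D$ and a flow $f$ such that $f/(1+9\eps)$ is feasible and $\|d-\partial f\|_1\le2\delta$.
\end{lemma}

\begin{proof}
Run Hedge on $E\cup\{0\}$. Let $\Phi_0=\delta+m|E|\max u/\eps$. Given the current distribution $y$, set
\[
\ell_e=\Phi_0\Bigl(\frac{y_e+\eps/|E|}{u_e}+\frac{(y_0+\eps)c_e}{B}\Bigr).
\]
These lengths lie in $[1,m^{O(1)}]$, and $\ell(f^*)\le(1+2\eps)\Phi_0$. Lemma~\ref{lem:length} with $\Phi=(1+2\eps)\Phi_0$ returns a demand and a flow $g$ with $\ell(g)\le(1+8\eps)\Phi_0$.

Give Hedge the gains $v_e=|g|_e/u_e$ and $v_0=c(g)/B$. Then $\ip{y,v}\le1+8\eps$, $v_e\le3\alpha$ and $v_0\le3/\eps$. By Fact~\ref{fact:hedge}, after $\poly(\alpha/\eps)\log m$ rounds every coordinate has average gain at most $1+9\eps$. Return the averages of the flows and of the demands. The lemma follows by convexity.
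\end{proof}

\subsection{Approximate Multi-Commodity Mincost Flows: Proof of Theorem~\ref{thm:main}}

\paragraph{The Network.}
Create a node for each vertex $v$ of $G$, and a node $(v,e)$ for each edge $e$ at $v$. The vertex $v$ becomes the link $\{v\}\cup\{(v,e):e\ni v\}$, and the edge $e=vv'$ becomes the link $\{(v,e),(v',e)\}$. Each link inherits its capacity and cost. The network has size $O(m)$.

A flow between the pairs in $G$ gives a network flow with no larger loads. Conversely, suppose a network flow routes some $d(\beta)$. Its values on the edge links are the edge representation of a flow in $G$, and the amount through each vertex or edge is the load of its link.

Delete the links of capacity zero. If $B=0$, also delete the links of positive cost and set $B=1$. Discard the commodities with $D_i=0$ in the concurrent problem. If some pair is now disconnected, the concurrent optimum is zero, and in the non-concurrent problem we drop that pair. Apart from trivial cases, the optimum then lies between $m^{-O(1)}$ and $m^{O(1)}$.

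\paragraph{Routing a Fixed Demand.}
The procedure $\textsc{Route}(\beta)$ applies Lemma~\ref{lem:congestion} to $\mathcal D=\{d(\beta)\}$ with $\delta=\eps/(1+\sum_ec_e)$. For each commodity, the unrouted demand sums to zero on every component. We route it along a spanning forest of the incidence graph, using subtree sums. Finally we scale the flow down, if needed, until it is feasible.

The output is always feasible and routes a multiple of $d(\beta)$ exactly. If some feasible flow routes $d(\beta)$, the forest adds at most $2\delta$ to each load and at most $2\eps$ to the cost. In that case the multiple is at least $1/(1+11\eps)$.

\paragraph{The Concurrent Problem.}
Run $\textsc{Route}(\lambda D_1,\dots,\lambda D_k)$ in parallel for the $O(\eps^{-1}\log m)$ powers $\lambda$ of $1+\eps$ in the relevant range, and return the best flow. The largest $\lambda$ not exceeding the optimum gives a $(1+O(\eps))$-approximation.

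\paragraph{The Non-Concurrent Problem.}
For each power $F$ of $1+\eps$ in the range, in parallel, apply Lemma~\ref{lem:congestion} to the target of kind (N). It returns $d(\beta)$ and $f$. Let $r=d(\beta)-\partial f$ and $\beta'_i=(\beta_i-\|r_i\|_1)_+$, and run $\textsc{Route}(\beta'/(1+9\eps))$. Return the best flow.

Consider the largest $F$ not exceeding the optimum. In a path decomposition of commodity $i$ of $f$, the paths from $s_i$ to $t_i$ carry at least $\beta'_i$ units. This decomposition is needed only in the analysis. It shows that some feasible flow routes $d(\beta')/(1+9\eps)$. Since $\sum_i\beta'_i\ge F-\|r\|_1\ge(1-2\eps)F$, we again have a $(1+O(\eps))$-approximation.

\paragraph{Work and Depth.}
Both algorithms have depth $(L/\eps)^{O(1)}$ and work $(L/\eps)^{O(1)}mk$. Dividing $\eps$ by a constant proves the theorem. \qed

\section{Conclusions and Open Problems}

Accurate mincost flow in undirected graphs needs only crude control of lengths, as long as the crude solver also returns a potential. The number of commodities affects the depth only through maxima and sums over commodities.

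\paragraph{Polylogarithmic Depth.}
Section~\ref{sec:boost} calls Theorem~\ref{thm:crude} as a black box, $\poly(\alpha,1/\eps,\log m)$ times. So the question of polylogarithmic depth raised in \cite{HJLSW25} reduces to a question about crude solvers.

\begin{question}
Can Theorem~\ref{thm:crude} be achieved with polylogarithmic $\alpha$, polylogarithmic depth and nearly linear work?
\end{question}

\paragraph{Derandomization.}
Randomness is used only for the walkers and the Cauchy tests in Section~\ref{sec:game}. A deterministic version of Theorem~\ref{thm:game} would make Theorem~\ref{thm:main} deterministic.

\begin{thebibliography}{AKL+24}
\small
\bibitem[AHK12]{AHK12} S.~Arora, E.~Hazan, S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 2012.
\bibitem[AKL+24]{AKLPWWZ24} A.~Agarwal, S.~Khanna, H.~Li, P.~Patil, C.~Wang, N.~White, P.~Zhong. Parallel approximate maximum flows in near-linear work and polylogarithmic depth. \emph{SODA}, 2024.
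\bibitem[ASZ20]{ASZ20} A.~Andoni, C.~Stein, P.~Zhong. Parallel approximate undirected shortest paths via low hop emulators. \emph{STOC}, 2020.
\bibitem[BFKL21]{BFKL21} R.~Becker, S.~Forster, A.~Karrenbauer, C.~Lenzen. Near-optimal approximate shortest paths and transshipment in distributed and streaming models. \emph{SIAM J. Comput.}, 2021.
\bibitem[BGS21]{BGS21} A.~Bernstein, M.~Probst Gutenberg, T.~Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. \emph{FOCS}, 2021.
\bibitem[CKL+22]{CKLPGS22} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.
\bibitem[Coh00]{Coh00} E.~Cohen. Polylog-time and near-linear work approximation scheme for undirected shortest paths. \emph{J. ACM}, 2000.
\bibitem[GK07]{GK07} N.~Garg, J.~K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. \emph{SIAM J. Comput.}, 2007.
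\bibitem[HHG25]{HHG25} B.~Haeupler, J.~H\"ubotter, M.~Ghaffari. A cut-matching game for constant-hop expanders. \emph{SODA}, 2025.
\bibitem[HHL+24]{HHLRS24} B.~Haeupler, D~E.~Hershkowitz, J.~Li, A.~Roeyskoe, T.~Saranurak. Low-step multi-commodity flow emulators. \emph{STOC}, 2024.
\bibitem[HHS23]{HHS23} B.~Haeupler, D~E.~Hershkowitz, T.~Saranurak. Maximum length-constrained flows and disjoint paths: distributed, deterministic, and fast. \emph{STOC}, 2023.
\bibitem[HHT24]{HHT24} B.~Haeupler, D~E.~Hershkowitz, Z.~Tan. New structures and algorithms for length-constrained expander decompositions. \emph{FOCS}, 2024.
\bibitem[HJL+25]{HJLSW25} B.~Haeupler, Y.~Jiang, Y.~Long, T.~Saranurak, S.~Wang. Parallel $(1+\epsilon)$-approximate multi-commodity mincost flow in almost optimal depth and work. arXiv:2510.20456, 2025.
\bibitem[HJS26]{HJS26} B.~Haeupler, Y.~Jiang, T.~Saranurak. Combinatorial minimum cost flow in almost-linear time on dense graphs. arXiv:2610.32556, 2026.
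\bibitem[HLSW25]{HLSW25} B.~Haeupler, Y.~Long, T.~Saranurak, S.~Wang. Length-constrained directed expander decomposition and length-constrained vertex-capacitated flow shortcuts. arXiv:2503.23217, 2025.
\bibitem[HRG22]{HRG22} B.~Haeupler, H.~R\"acke, M.~Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. \emph{STOC}, 2022.
\bibitem[IM98]{IM98} P.~Indyk, R.~Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. \emph{STOC}, 1998.
\bibitem[Ind06]{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 2006.
\bibitem[J\'aJ92]{JaJ92} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem[KKOV07]{KKOV07} R.~Khandekar, S.~Khot, L.~Orecchia, N.~Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, UC Berkeley, 2007.
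\bibitem[KRV09]{KRV09} R.~Khandekar, S.~Rao, U.~Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 2009.
\bibitem[KS26]{KS26} R.~Kyng, A.~L.~Sulser. Back in the saddle: toward parallel approximate minimum-cost flow. \emph{ICALP}, 2026.
\bibitem[Li20]{Li20} J.~Li. Faster parallel algorithm for approximate shortest path. \emph{STOC}, 2020.
\bibitem[PST95]{PST95} S.~Plotkin, D.~Shmoys, \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.}, 1995.
\bibitem[RGH+22]{RGHZL22} V.~Rozho\v{n}, C.~Grunau, B.~Haeupler, G.~Zuzic, J.~Li. Undirected $(1+\epsilon)$-shortest paths via minor-aggregates: near-optimal deterministic parallel and distributed algorithms. \emph{STOC}, 2022.
\bibitem[RHM+23]{RHMGZ23} V.~Rozho\v{n}, B.~Haeupler, A.~Martinsson, C.~Grunau, G.~Zuzic. Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances. \emph{STOC}, 2023.
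\bibitem[RST14]{RST14} H.~R\"acke, C.~Shah, H.~T\"aubig. Computing cut-based hierarchical decompositions in almost linear time. \emph{SODA}, 2014.
\bibitem[She13]{She13} J.~Sherman. Nearly maximum flows in nearly linear time. \emph{FOCS}, 2013.
\bibitem[She17a]{She17a} J.~Sherman. Generalized preconditioning and undirected minimum-cost flow. \emph{SODA}, 2017.
\bibitem[She17b]{She17b} J.~Sherman. Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow. \emph{STOC}, 2017.
\bibitem[Zuz23]{Zuz23} G.~Zuzic. A simple boosting framework for transshipment. \emph{ESA}, 2023.
\end{thebibliography}

\end{document}
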